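\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\FD}{\mathfrak D}
\newcommand{\Fs}{\mathfrak s}
\newcommand{\RU}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\wf}{\mathrm{WF}_{\mathrm{ari}}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\disc}{disc}
\newcommand{\alt}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

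\title[Sign Words and Arithmetic Wavefront Sets]
{Sign Words and Arithmetic Wavefront Sets of Real Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation of a real classical group with a
generic $L$-parameter. Jiang, Liu and Zhang defined its arithmetic wavefront
set $\wf(\pi)$ and determined the maximal members, for the stable order and
for the rational order. We give a short proof of these results (Theorems
\ref{thm1} and \ref{thm2}) which treats both orders and all the groups at
once. The enhanced $L$-parameter is encoded by a word in the letters $\pm$.
The numbers that govern the closure order of nilpotent orbits are then
controlled by the least number of letters one must delete from this word in
order to avoid a given alternating subword.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

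Throughout, $G$ is a unitary, special orthogonal, symplectic or metaplectic
group over a local field $F$ of characteristic zero. The local Langlands
correspondence labels an irreducible admissible representation $\pi$ of $G$
by an enhanced $L$-parameter $(\varphi,\chi)$, where $\chi$ is a character of
the component group $\CS_\varphi$. One would like to read from this label the
wavefront sets of $\pi$, as defined by R.~Howe (\cite{H81}) and by
C.~M\oe glin and J.-L.~Waldspurger (\cite{MW87}).

For generic $\varphi$, a candidate was proposed by D.~Jiang, D.~Liu and
L.~Zhang (\cite{JLZ}). The recipe of the local Gan--Gross--Prasad conjecture
(\cite{GGP12}) lets one descend from $(\varphi,\chi)$ to parameters of smaller
groups. A chain of descents yields a list of rows, called a \emph{pre-tableau}.
When the row lengths are weakly decreasing, the list describes an $F$-rational
nilpotent orbit. These orbits form the \emph{arithmetic wavefront set}
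$\wf(\pi)$. Its members whose stable orbits are maximal form $\wf(\pi)^\mx$.
A descent that lowers the dimension as far as possible is a \emph{first
descent}. The definitions are recalled in Section \ref{sec-DWS}.

Our purpose is to give a simpler proof of the main structure theorem of
\cite{JLZ}, together with the two sharper forms of it established there.

\begin{thm}[Uniqueness and Rationality; {\cite[Theorems 1.3, 1.4]{JLZ}}]
\label{thm1}
Suppose that $F$ is archimedean and that $\pi$ has a generic $L$-parameter
$\varphi$. Then the members of $\wf(\pi)^\mx$ lie in one stable orbit.
More precisely:
\begin{enumerate}
\item For trivial $\CS_\varphi$, the members of $\wf(\pi)^\mx$ are exactly
the $F$-rational regular nilpotent orbits.
\item For nontrivial $\CS_\varphi$, all chains of first descents yield the
same pre-tableau. It is decreasing, and its orbit $\CO(\pi)$ is the only
member of $\wf(\pi)^\mx$.
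\item The members of $\wf(\pi)^\mx$ are $F$-distinguished, that is, they meet
no Levi subalgebra of a proper parabolic $F$-subalgebra.
\end{enumerate}
\end{thm}

\begin{thm}[Maximality; {\cite[Theorems 7.10, 9.2]{JLZ}}]\label{thm2}
Let $p_1\ge p_2\ge\cdots$ be the partition of the stable orbit in Theorem
\ref{thm1}, extended by zeros.
\begin{enumerate}
\item The row lengths $\ell_1,\ell_2,\dots$ of any pre-tableau of $\pi$,
decreasing or not, satisfy $\ell_1+\dots+\ell_j\le p_1+\dots+p_j$ for all $j$.
\item For nontrivial $\CS_\varphi$, every member of $\wf(\pi)$ lies in the
Hausdorff closure of $\CO(\pi)$.
\end{enumerate}
\end{thm}

These theorems are an input to the work of Jiang, Liu, Z.~Luo, J.-J.~Ma and
Zhang (\cite{JLLMZ}), which identifies the maximal members of the arithmetic
and the analytic wavefront sets over $\BR$. As far as we know, the proof in
\cite{JLZ} is the only one in the literature. The difficulty is that a short
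row at one stage may allow longer rows later, so that the greedy choice is not
obviously the best. In \cite{JLZ} this is overcome twice. For the stable
order, Section 8 there introduces five collapse operations and follows each
through a descent. For the rational order, Section 9 runs a different
induction through auxiliary parameters, with separate computations for the
different families of groups.

We replace both arguments by one numerical invariant. To $\pi$ we attach a
word $w^\sharp$ in the letters $\pm$ (apart from an easy case in which
$\CS_\varphi$ is trivial). For an alternating word $u$, let $d_u(w^\sharp)$ be
the least number of letters whose deletion leaves no subword $u$. For a signed
Young diagram $\Fs$, let $N_u(\Fs)$ count the occurrences of $u$ in
consecutive boxes of a row. By a theorem of D.~Djokovi\'c (\cite{D82}), the
numbers $N_u$ determine the closure order. We show that
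\begin{equation}\label{eq:intro}
N_u(\Fs')\le d_u(w^\sharp)\le N_u(\Fs),
\end{equation}
where $\Fs'$ is any decreasing pre-tableau of $\pi$ and $\Fs$ is the one given
by first descents. Each inequality involves only one chain, so we never have
to compare two chains of descents with each other. Taking $\Fs'=\Fs$ gives a
description of $\CO(\pi)$ without recursion: $N_u(\Fs)=d_u(w^\sharp)$.

Several ingredients are not new. The description of the real distinguished
characters by interlacing signs goes back to B.~Gross and D.~Prasad
(\cite[Section 12]{GP92}). For discrete series of unitary groups in corank
one, our relation \eqref{eq:interlace} is the interlacing relation of H.~He
(\cite{He17}). The description of first descents in Section \ref{ssec-FD} is
that of \cite[Section 7.1]{JLZ}, proved again in terms of words. In these terms
it becomes the procedure of L.~Barchini and R.~Zierau (\cite{BZ08}) for
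associated varieties of discrete series of $\mathrm{SU}(p,q)$; the related
algorithm of P.~Trapa (\cite{Tr05}) is compared with first descents in
\cite{JLLMZ}. Characterizing the output of a greedy algorithm by an extremal
problem on subwords is an idea modelled on the theorem of C.~Greene
(\cite{Gr74}). Our contribution is the use of $d_u$ and the proof of
\eqref{eq:intro}.

Beyond the definitions and normalizations, we take for granted the values of
archimedean root numbers, the classification and closure order of real
nilpotent orbits, and the fact that the Gan--Gross--Prasad character selects a
relevant pure inner form. All of these are also used in \cite{JLZ}. No result
of \cite[Sections 5--9]{JLZ} on descents is assumed.

Section \ref{sec-DWS} contains the definitions. Section \ref{sec-SW}
translates descents into words, and is the only part of the main argument that
depends on the type of $G$. Section \ref{sec-PT} deduces the theorems from two
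inequalities for $d_u$, which are proved in Section \ref{sec-DN}.

\section{Descents and Wavefront Sets}\label{sec-DWS}

\subsection{Enhanced $L$-parameters}

We follow the normalizations of \cite[Section 3]{JLZ}. Let $E$ be $F$ or a
quadratic extension $F(\delta)$ with $\bar\delta=-\delta$, and put
$\CZ=F^\times/\{x\bar x: x\in E^\times\}$. The group $G$ is attached to a
non-degenerate form $q$ of dimension $n$ over $E$. For symmetric $q$ put
$\disc q=(-1)^{n(n-1)/2}\det q$.

All $L$-parameters are generic, and are regarded as (conjugate) self-dual
representations of the Weil--Deligne group of $E$. For unitary groups both
signs of conjugate self-duality are allowed, by twisting with a splitting
character, and the sign is part of the data. For even orthogonal groups
$\det\varphi=\disc q$, where quadratic characters are identified with square
classes. We write $\varphi(t)$ for the twist of $\varphi$ by the Hilbert symbol
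$(\cdot,t)_F$.

For $s\in\CS_\varphi$, let $\varphi^s$ be the $(-1)$-eigenspace of an
involution representing $s$. For $t\in\CZ$ put
\[
\eta_t(s)=\begin{cases}
(\det\varphi^s)(t), & G=\SO,\ \Sp,\\
\varepsilon(\varphi^s)\,\varepsilon(\varphi^s(t))\,(t,-1)_F^{\dim\varphi^s/2},
 & G=\Mp,\\
\omega_{E/F}(t)^{\dim\varphi^s}, & G=\RU.
\end{cases}
\]
The group $\CZ$ acts by $t\cdot(\varphi,\chi)=(\varphi,\chi\eta_t)$, except
that $t\cdot(\varphi,\chi)=(\varphi(t),\chi\eta_t)$ for $\Mp$. The
normalizations $\pi_a(\varphi,\chi)$ of the local Langlands correspondence are
indexed by $a\in\CZ$, and
\begin{equation}\label{eq:LLC}
\pi_{at}(t\cdot(\varphi,\chi))=\pi_a(\varphi,\chi).
\end{equation}
The \emph{contragredient} of $(\varphi,\chi)$ is $(\varphi,\chi)$ for $\SO$,
is $(-1)\cdot(\varphi,\chi)$ for $\Sp$ and $\Mp$, and is
$(\varphi^\vee,\chi\eta_{(-1)^{n-1}})$ for $\RU$. Taking contragredients
commutes with the action of $\CZ$.

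For parameters $\varphi,\phi$ of opposite types, the distinguished character
of \cite{GGP12} is
\begin{equation}\label{eq:GGP}
\chi_{\varphi,\phi}(s)=\begin{cases}
\varepsilon(\varphi^s\otimes\phi)\,(\det\varphi^s)(-1)^{\dim\phi/2}\,
(\det\phi)(-1)^{\dim\varphi^s/2}, & E=F,\\
\varepsilon(\varphi^s\otimes\phi,\psi), & E\ne F.
\end{cases}
\end{equation}
In the first line, a parameter of odd dimension is first enlarged by the
trivial character. In the second,
$\psi(x)=\psi^F(\mathrm{tr}_{E/F}(\delta x))$ for a fixed additive character
$\psi^F$. For $z\in\CZ$ put
\[
(\chi^z_{\varphi,\phi},\chi^z_{\phi,\varphi})=\begin{cases}
(\chi_{\varphi,\phi}\eta_z,\ \chi_{\phi,\varphi}\eta_z), & \text{for }\SO,\\
(\chi_{\varphi,\phi}\eta_z,\ \chi_{\phi,\varphi}\eta_{(-1)^\ell z}),
 & \text{for }\RU,\ \ell=\dim\varphi-\dim\phi\ge0,\\
(\chi_{\varphi(z),\phi}\eta_z,\ \chi_{\phi,\varphi(z)}),
 & \text{for $\varphi$ of $\Sp$ and $\phi$ of $\Mp$}.
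\end{cases}
\]
The last line applies whichever of the two groups is larger.

\subsection{Consecutive descents}

Let $0<\ell\le n$, with $\ell$ odd for $\SO$ and even for $\Sp$ and $\Mp$. The
\emph{smaller group} is attached to a form of dimension $n'=n-\ell$. It is of
the same family as $G$, except that $\Sp$ and $\Mp$ are interchanged. The
\emph{descent} $\FD^z_\ell(\varphi,\chi)$ is the set of contragredients of the
pairs $(\phi,\chi^z_{\phi,\varphi})$, where $\phi$ is a parameter of the
smaller group, of type opposite to $\varphi$, with
$\chi^z_{\varphi,\phi}=\chi$.

Fix $a\in\CZ$. A \emph{triple} is a datum $\tau=(\varphi,\chi,q)$ such that
$\pi_a(\varphi,\chi)$ belongs to the pure inner form defined by $q$. For
$e\in\CZ$, let $q_{\ell,e}$ be the sum of $\lfloor\ell/2\rfloor$ hyperbolic
planes and, if $\ell$ is odd, a line of discriminant $e$ (or $\delta e$, if
$q$ is skew-Hermitian). The following restates
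\cite[Definitions 5.4, 5.7]{JLZ}. The one-dimensional form attached there to a
row is recorded here by its class $e$.

\begin{defn}[Steps and Pre-tableaux]
A \emph{step} with row $(\ell,e)$ from a triple $\tau$ to a triple
$\tau'=(\varphi',\chi',q')$ means that
\begin{equation}\label{eq:step}
(\varphi',\chi')\in\FD^z_\ell(\varphi,\chi),\qquad
q\cong q_{\ell,e}\oplus q',\qquad
e=\begin{cases}(-1)^naz, & E=F,\\ az, & E\ne F.\end{cases}
\end{equation}
It is a \emph{first descent} if $\ell$ is as large as possible. The rows of a
chain of steps from $\tau$ down to dimension zero form a \emph{pre-tableau}
$((\ell_1,e_1),(\ell_2,e_2),\dots)$, and $\CT_a(\tau)$ is the set of these.
For $\pi=\pi_a(\varphi,\chi)$, the set $\wf(\pi)$ consists of the nilpotent
orbits described by the \emph{decreasing} members of $\CT_a(\tau)$, those with
$\ell_1\ge\ell_2\ge\cdots$.
\end{defn}

For orthogonal groups, the isometry in \eqref{eq:step} forces
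\begin{equation}\label{eq:disc}
\disc q'=(-1)^{n-1}e\,\disc q.
\end{equation}
It imposes no other condition:
\begin{itemize}
\item[(R)] Let $(\varphi',\chi')\in\FD^z_\ell(\varphi,\chi)$ and let $e$ be as
in \eqref{eq:step}. If $G$ is odd orthogonal, assume that
$e\disc q=\det\varphi'$. Then there is a step with row $(\ell,e)$ from $\tau$
to $(\varphi',\chi',q')$ for some $q'$.
\end{itemize}
This is the part of the local Gan--Gross--Prasad theorem which says that the
distinguished pair belongs to a relevant pure inner form. See
\cite[Sections 17, 18]{GGP12} for the statement, and \cite[Section 4]{JLZ} for
the present normalization and for references to the proofs. We need (R) only
to know that certain steps exist. For odd orthogonal $G$ the condition
$\chi^z_{\varphi,\phi}=\chi$ does not involve $z$, so $z$ can be chosen to meet
the assumption in (R). Hence in all cases a first descent occurs at the largest
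$\ell$ for which some $\FD^z_\ell(\varphi,\chi)$ is non-empty, as in
\cite{JLZ}.

For completeness we check that the definition depends only on $\pi$, over any
$F$. The argument is that of \cite[Theorem 1.1]{JLZ}, in condensed form.

\begin{prop}[Invariance]
The set $\wf(\pi)$ does not depend on $a$.
\end{prop}

\begin{proof}
We claim that
$\FD^{tz}_\ell(t\cdot(\varphi,\chi))=t\cdot\FD^z_\ell(\varphi,\chi)$. For
$\SO$ and $\RU$ this holds because $\eta_{tz}=\eta_t\eta_z$. If $A$ is
orthogonal of odd dimension and $B$ is symplectic, then \eqref{eq:GGP} gives
$\chi_{A(t),B(t)}=\chi_{A,B}$ and $\chi_{B(t),A(t)}=\chi_{B,A}\eta_t$.
Replacing $A$ by $A(z)$, we get $\chi^{tz}_{A,B(t)}=\chi^z_{A,B}\eta_t$ and
$\chi^{tz}_{B(t),A}=\chi^z_{B,A}\eta_t$, which is the claim for $\Sp$ and
$\Mp$. Since $(at)(tz)=az$, the claim and \eqref{eq:LLC} show that $t$ carries
the steps for $a$ bijectively to the steps for $at$, with the same rows.
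\end{proof}

\subsection{Real nilpotent orbits}\label{ssec-RNO}

Let $F=\BR$, so that $\CZ=\{\pm1\}$. A \emph{word} is a finite sequence of
signs, and $|w|$ is its length. A \emph{subword} is obtained by deleting any
set of letters. Write $\alt{\ell,e}$ for the alternating word of length $\ell$
that ends with $e$; it is empty if $\ell=0$.

As in \cite[Section 9]{JLZ}, the orbit $\CO_\Fs$ of a decreasing pre-tableau
$\Fs$ is the one whose signed Young diagram has the rows $\alt{\ell_i,e_i}$
(see \cite[Chapter 9]{CM93}). Let $u=\alt{k+1,\sigma}$ with $k\ge0$ and
$\sigma=\pm1$. For an alternating word $A$, let $N_u(A)$ be the number of
occurrences of $u$ in consecutive positions of $A$. Let $N_u(\Fs)$ be the sum
of these numbers over the rows of $\Fs$. Thus $N_u(\Fs)$ is the number of boxes
of sign $\sigma$ left after removing the first $k$ columns. Djokovi\'c's
theorem (\cite[Theorem 5]{D82}) says that, for two orbits of the isometry group
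of $q$,
\begin{equation}\label{eq:closure}
\CO_{\Fs'}\subset\overline{\CO_\Fs}\quad\Longleftrightarrow\quad
N_u(\Fs')\le N_u(\Fs)\ \text{ for all such }u.
\end{equation}
In the orthogonal case our rows have odd length. The centralizer then contains
an element of determinant $-1$, so the orbit under $\mathrm O(q)$ is a single
orbit under $\SO(q)$.

\section{Sign Words: Archimedean Case}\label{sec-SW}

In this section $F=\BR$, $\delta=i$ and $\psi^\BR(x)=e^{2\pi ix}$.

\subsection{A uniform rule for descents}

If $E=\BC$, let $\rho_\alpha$ be the character $x\mapsto(x/|x|)^{-\alpha}$ of
$\BC^\times$, for $\alpha\in\BZ$. If $E=\BR$, let $\rho_\alpha$ be the
representation of the Weil group of $\BR$ induced from this character, for
$\alpha\ge0$. In particular $\rho_0=1\oplus\sgn$. Every parameter can be
written as
\[
\varphi=\rho_{\alpha_1}\oplus\dots\oplus\rho_{\alpha_m}\oplus\varphi_0
\oplus\xi\oplus{}^c\xi^\vee,\qquad \alpha_1\le\dots\le\alpha_m.
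\]
Here the $\rho_{\alpha_i}$ have the type of $\varphi$, and $\xi$ has no
irreducible summand of that type. The term $\varphi_0$ is a multiple of one of
$1$, $\sgn$, and occurs only if $E=\BR$ and $\varphi$ is orthogonal.

We call the $\alpha_i$ the \emph{exponents} of $\varphi$. Their parity is
determined by the type, and opposite types have opposite parities. The distinct
exponents index a basis of $\CS_\varphi$, so $\chi$ is a function
$\alpha\mapsto\chi(\alpha)$, and $\CS_\varphi$ is trivial exactly when $m=0$.
For even orthogonal groups, $\disc q=(-1)^m$. Put
\[
m_\varphi(\beta)=\#\{i:\alpha_i>\beta\},\qquad
\chi_*(\alpha)=\begin{cases}
\disc q\cdot\chi(\alpha), & G\text{ odd orthogonal},\\
a\cdot\chi(\alpha), & \text{otherwise}.
\end{cases}
\]
Primes will denote the same objects for the smaller group.

\begin{lem}\label{lem:rule}
Let $\tau$ be a triple, let $e=\pm1$, and let $(\varphi',\chi')$ be an enhanced
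parameter of the smaller group, of type opposite to $\varphi$. In the
orthogonal case define $\disc q'$ by \eqref{eq:disc}, and if $n$ is odd assume
that $\disc q'=(-1)^{m'}$. Then there is a step with row $(\ell,e)$ from $\tau$
to some $(\varphi',\chi',q')$ if and only if
\begin{equation}\label{eq:rule}
\chi_*(\alpha)=e\,(-1)^{m_{\varphi'}(\alpha)}\qquad\text{and}\qquad
\chi'_*(\beta)=-e\,(-1)^{m_\varphi(\beta)}
\end{equation}
for all exponents $\alpha$ of $\varphi$ and $\beta$ of $\varphi'$.
\end{lem}

\begin{proof}
By (R), we only have to write out the condition
$(\varphi',\chi')\in\FD^z_\ell(\varphi,\chi)$. The value
$\chi_{\varphi,\phi}(\alpha)$ is multiplicative in $\phi$, and a summand
$\zeta\oplus{}^c\zeta^\vee$ contributes $1$ (\cite[Proposition 5.1]{GGP12}).
The contribution of an exponent $\beta$ of $\phi$ is read from the root numbers
in \cite[Section 3.2]{T79}. For $E=\BC$ it is the sign of $\alpha+\beta$. For
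$E=\BR$ we have
$\rho_\alpha\otimes\rho_\beta=\rho_{\alpha+\beta}\oplus\rho_{|\alpha-\beta|}$,
$\varepsilon(\rho_\gamma)=i^{\gamma+1}$ and $\det\rho_\gamma=\sgn^{\gamma+1}$,
so the contribution is $(-1)^{\max(\alpha,\beta)}$. This equals
$(\det\rho_\beta)(-1)$ if $\beta<\alpha$, and its negative if $\beta>\alpha$.
Therefore
\[
\chi_{\varphi,\phi}(\alpha)=\begin{cases}
(-1)^{m_{\phi^\vee}(\alpha)}, & E=\BC,\\
(\det\phi)(-1)\cdot(-1)^{m_\phi(\alpha)}, & E=\BR.
\end{cases}
\]
The second line also holds for $\phi$ of odd dimension, since adding the
trivial character changes neither factor.

Next, $\eta_z(\alpha)=z$, except that $\eta_z$ is trivial for odd orthogonal
groups. Twisting by $\sgn$ does not change the exponents, and
$(\det A(z))(-1)=z$ for a parameter $A$ of $\Sp$. After taking contragredients,
the descent condition therefore reads
$\chi(\alpha)=c\,(-1)^{m_{\varphi'}(\alpha)}$ and
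$\chi'(\beta)=c'\,(-1)^{m_\varphi(\beta)}$, with the following constants.
\[
\begin{array}{l|ccc}
G & c & c' & e\\ \hline
\RU,\ \Sp,\ \Mp & z & -z & az\\
\SO,\ n\text{ even} & z & \disc q & az\\
\SO,\ n\text{ odd} & \disc q' & z & -az
\end{array}
\]
For $\RU$ we used $m\equiv n\pmod 2$ to get
$c'=(-1)^{n'-1}(-1)^\ell z\,(-1)^m=-z$. By \eqref{eq:disc}, each line of the
table is \eqref{eq:rule}.
\end{proof}

\subsection{The word of a triple}

Put $x_i=(-1)^{m-i}\chi_*(\alpha_i)$ for $1\le i\le m$. For odd orthogonal $G$
put also $x_0=(-1)^m\disc q$. Define
\[
w(\tau)=\begin{cases}
x_1\cdots x_m, & G=\RU,\\
(-x_m)\cdots(-x_1)\,x_1\cdots x_m, & G=\Sp,\ \Mp,\\
x_m\cdots x_1\,x_1\cdots x_m, & G=\SO,\ n\text{ even},\\
x_m\cdots x_1\,x_0\,x_1\cdots x_m, & G=\SO,\ n\text{ odd}.
\end{cases}
\]
In all cases $n-|w(\tau)|$ is even and non-negative.

Let $-w$ denote the word $w$ with every sign changed. A \emph{shuffle} of two
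words merges them while keeping the order within each. We write
\begin{equation}\label{eq:interlace}
w\xrightarrow{e}w'\quad\text{if $\alt{|w|+|w'|,e}$ is a shuffle of $w$ and
$-w'$.}
\end{equation}

\begin{prop}[Interlacing]\label{prop:interlace}
If there is a step with row $(\ell,e)$ from $\tau$ to $\tau'$, then
$w(\tau)\xrightarrow{e}w(\tau')$.
\end{prop}

\begin{proof}
Merge the exponents $\alpha_i$ of $\varphi$ and $\beta_j$ of $\varphi'$ in
increasing order. By parity no $\alpha_i$ equals a $\beta_j$. Replace
$\alpha_i$ by $x_i$ and $\beta_j$ by $-x'_j$. By \eqref{eq:rule}, a letter with
$h$ letters to its right equals $e(-1)^h$. So we obtain the word
$y=\alt{m+m',e}$, which settles the unitary case.

Let $y^{\mathrm{op}}$ be $y$ read backwards. For $\Sp$ and $\Mp$ the required
shuffle is $(-y^{\mathrm{op}})\,y$. For $\SO$ it is $y^{\mathrm{op}}\,x\,y$,
where $x=x_0$ if $n$ is odd and $x=-x'_0$ if $n$ is even. This word alternates,
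because \eqref{eq:disc} gives $x=e(-1)^{m+m'}$ in both cases.
\end{proof}

\subsection{First descents}\label{ssec-FD}

A \emph{run} of a word is a maximal block of equal consecutive letters. Remove
one letter from each run of $w$. The removed letters form an alternating word
$r(w)$, and the remaining letters form a word $\partial w$. Thus $\partial w$
has one letter $x$ for each adjacent pair $xx$ in $w$. Put
\[
\Fs(w)=\bigl(r(w),\,r(\partial w),\,r(\partial^2w),\dots\bigr),
\]
stopping when no letters are left. For example,
$w={+}{+}{-}{-}{-}{+}{-}{-}$ has $\partial w={+}{-}{-}{-}$ and
$\Fs(w)=({+}{-}{+}{-},\ {+}{-},\ {-},\ {-})$.

If no run of $w$ disappears in $\partial w$, then $r(\partial w)=r(w)$.
Otherwise $r(\partial w)$ is shorter than $r(w)$. Hence
\begin{equation}\label{eq:rows}
\text{$\Fs(w)$ is decreasing, and its rows of equal length are equal.}
\end{equation}

\begin{prop}\label{prop:fd}
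Suppose that $w=w(\tau)$ is non-empty, with last letter $e_0$. Then $\tau$ has
a first descent. Every first descent from $\tau$ to $\tau'$ has
$n'=|\partial w|$, $w(\tau')=\partial w$ and $e=e_0$.
\end{prop}

\begin{proof}
Consider any step and put $w'=w(\tau')$. In the alternating shuffle given by
Proposition \ref{prop:interlace}, each adjacent pair $xx$ of $w$ is separated
by a letter $-x$ of $-w'$. So $\partial w$ is a subword of $w'$, and
$n'\ge|w'|\ge|\partial w|$. If $n'=|\partial w|$, then $w'=\partial w$ and
every letter of $-w'$ lies between two letters of $w$, whence $e=e_0$.

It remains to construct a step with $n'=|\partial w|$. For each $i$ with
$x_i=x_{i+1}$, including $i=0$ in the odd orthogonal case, take the exponent
$\beta=\alpha_{i+1}-1$. If $i\ge1$, then
$\chi(\alpha_i)\ne\chi(\alpha_{i+1})$, so that $\alpha_i<\beta<\alpha_{i+1}$.
If $i=0$, then $0\le\beta<\alpha_1$. Let $\varphi'$ be the sum of these
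$\rho_\beta$. When $G=\Mp$, add the character $1$ or $\sgn$ that makes the
determinant trivial. This is a tempered, hence generic, parameter of the
smaller group with $n'=|\partial w|<n$. Here the middle pair $x_1x_1$ accounts
for the extra dimension when $G$ is even orthogonal.

The sequence $\chi_*(\alpha_1),\dots,\chi_*(\alpha_m)$, preceded by $\disc q$
in the odd orthogonal case, ends with $e_0$ and changes sign exactly at the
chosen $\beta$'s. This gives the first equation of \eqref{eq:rule} with
$e=e_0$. In the odd orthogonal case it also gives $e_0\disc q=(-1)^{m'}$.
Define $\chi'$ by the second equation and apply Lemma \ref{lem:rule}.
\end{proof}

For $w$ as in Proposition \ref{prop:fd}, let $w^\sharp$ be obtained by
replacing the last letter $e_0$ by $\alt{n-|w|+1,e_0}$. The inserted word has
odd length, so it begins and ends with $e_0$. Consequently
\begin{equation}\label{eq:pad}
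|w^\sharp|=n,\qquad \partial w^\sharp=\partial w,\qquad
w\xrightarrow{e}w'\ \Longrightarrow\ w^\sharp\xrightarrow{e}w'.
\end{equation}
For the implication, make the same replacement inside the shuffle. As
$r(w^\sharp)=\alt{n-|\partial w|,e_0}$, repeated use of Proposition
\ref{prop:fd} gives the following.

\begin{cor}\label{cor:fd}
If $w(\tau)$ is non-empty, then $\Fs(w^\sharp)\in\CT_a(\tau)$, and every chain
of first descents from $\tau$ yields this pre-tableau.
\end{cor}

\section{Maximal Orbits in $\wf(\pi)$}\label{sec-PT}

\subsection{The main inequality}

Fix $u=u_0u_1\cdots u_k=\alt{k+1,\sigma}$. A word \emph{avoids} $u$ if $u$ is
not a subword of it. The \emph{deletion number} $d_u(w)$ is the least number of
letters that must be deleted from $w$ to obtain a word avoiding $u$. For any
integer $\ell$ put
\[
\nu_u(\ell,e)=\begin{cases}
\lceil(\ell-k)/2\rceil, & e=\sigma,\\
\lfloor(\ell-k)/2\rfloor, & e=-\sigma.
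\end{cases}
\]
Then $\nu_u(\ell+2,e)=\nu_u(\ell,e)+1$. For $\ell\ge0$ we have
$\nu_u(\ell,e)\le N_u(\alt{\ell,e})$, with equality if $\ell\ge k$.

The next statement, which concerns words only, is proved in Section
\ref{sec-DN}.

\begin{prop}\label{prop:key}
Let $w$ and $w'$ be words.
\begin{enumerate}
\item If $w\xrightarrow{e}w'$, then $d_u(w)-d_u(w')\ge\nu_u(|w|-|w'|,e)$.
\item $d_u(w)-d_u(\partial w)\le N_u(r(w))$.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor:main}
Suppose that $w=w(\tau)$ is non-empty. If $(\ell_1,e_1),\dots,(\ell_j,e_j)$ are
the first $j$ rows of a member of $\CT_a(\tau)$, then
\begin{equation}\label{eq:main}
\sum_{i=1}^j\nu_u(\ell_i,e_i)\ \le\ d_u(w^\sharp)\ \le\ N_u(\Fs(w^\sharp)).
\end{equation}
\end{cor}

\begin{proof}
Let $\tau=\tau_0,\tau_1,\dots$ be the chain, with dimensions $n_0,n_1,\dots$.
Put $w^{(0)}=w^\sharp$ and $w^{(i)}=w(\tau_i)$ for $i\ge1$. Write
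$n_i=|w^{(i)}|+2h_i$, so that $h_0=0$ and $h_i\ge0$. By Proposition
\ref{prop:interlace} and \eqref{eq:pad}, we have
$w^{(i-1)}\xrightarrow{e_i}w^{(i)}$. Proposition \ref{prop:key}(1) gives
\[
d_u(w^{(i-1)})-d_u(w^{(i)})\ge\nu_u(\ell_i,e_i)+h_i-h_{i-1}.
\]
Summing over $i\le j$ proves the first inequality. Summing Proposition
\ref{prop:key}(2) over the words $\partial^iw^\sharp$ proves the second.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

We may assume that $n\ge1$. Let $\tau$ be the triple of $\pi$.

\smallskip
\textbf{Case 1: $F=\BR$ and $w(\tau)$ is non-empty.}
This includes every $\pi$ with $\CS_\varphi$ nontrivial. Put
$\Fs=\Fs(w^\sharp)$ and $\CO(\pi)=\CO_\Fs$, and let $p_1\ge p_2\ge\cdots$ be
the row lengths of $\Fs$. By Corollary \ref{cor:fd} and \eqref{eq:rows},
$\CO(\pi)$ is the orbit given by first descents, and it belongs to $\wf(\pi)$.

Let $\Fs'\in\CT_a(\tau)$ be decreasing. In \eqref{eq:main} take $j$ to be the
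number of rows of $\Fs'$ longer than $k$. The left side is then $N_u(\Fs')$,
and we obtain \eqref{eq:intro}. By \eqref{eq:closure},
$\CO_{\Fs'}\subset\overline{\CO(\pi)}$. This is Theorem \ref{thm2}(2). An orbit
in the boundary of $\CO(\pi)$ has smaller dimension, so its stable orbit is
strictly smaller. Hence $\wf(\pi)^\mx=\{\CO(\pi)\}$, which is Theorem
\ref{thm1}(2).

Now let $\Fs'\in\CT_a(\tau)$ be arbitrary. Adding \eqref{eq:main} for the two
values of $\sigma$ gives
\[
\sum_{i\le j}(\ell_i-k)\le\sum_{i}\max(p_i-k,0).
\]
For $k=p_j$ the right side is $\sum_{i\le j}(p_i-k)$. This is Theorem
\ref{thm2}(1).

The centralizer of an $\mathfrak{sl}_2$-triple through a point of $\CO(\pi)$ is
a closed subgroup of the product of the isometry groups of the multiplicity
spaces. These spaces are definite by \eqref{eq:rows}, so the centralizer is
compact. If $\CO(\pi)$ met a Levi subalgebra of a proper parabolic
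$\BR$-subalgebra, the $\mathfrak{sl}_2$-triple could be chosen inside it, and a
nontrivial split torus would centralize it. This proves Theorem \ref{thm1}(3).

If $\CS_\varphi$ is trivial, then $G$ is odd orthogonal and $w(\tau)=x_0$. So
$\Fs$ is the single row $\alt{n,\disc q}$, which is the only regular diagram
for $q$. This is Theorem \ref{thm1}(1) in the present case.

\smallskip
\textbf{Case 2: $F=\BC$, or $F=\BR$ and $w(\tau)$ is empty.}
Here $\CS_\varphi$ is trivial, so the condition $\chi^z_{\varphi,\phi}=\chi$ is
vacuous. So is the assumption in (R), since $G$ is not odd orthogonal if
$F=\BR$. Thus for every $e\in\CZ$ there is a step with row $(n,e)$, or with row
$(n-1,e)$ if $G$ is even orthogonal. In the latter case it is followed by the
one row of length $1$ compatible with $q$. These are all the regular diagrams
for $q$. Since the regular stable orbit is the largest one, Theorem
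\ref{thm1}(1) follows. Theorem \ref{thm2}(1) is immediate, because $\ell_1$ is
odd when $G$ is even orthogonal. Regular nilpotent orbits are distinguished,
which gives Theorem \ref{thm1}(3). \qed

\section{Deletion Numbers and Proof of Proposition \ref{prop:key}}
\label{sec-DN}

We keep the alternating word $u=u_0\cdots u_k$. A \emph{labelling} of a word
$w=w_1w_2\cdots$ is a weakly increasing map $b$ from its positions to
$\{0,\dots,k\}$. A position $t$ is a \emph{hit} if $w_t=u_{b(t)}$. A set $D$ of
positions is a \emph{deletion set} if the letters outside $D$, which we call
the \emph{kept} letters, avoid $u$.

\begin{lem}\label{lem:label}
The hits of any labelling form a deletion set, and any deletion set contains
the hits of some labelling. In particular, $d_u(w)$ is the least number of hits
of a labelling of $w$.
\end{lem}

\begin{proof}
Let $b$ be a labelling, and suppose that $u$ occurs at positions
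$t_0<\dots<t_k$. The weakly increasing map $i\mapsto b(t_i)$ of $\{0,\dots,k\}$
to itself has a fixed point $i$, namely the largest $i$ with $b(t_i)\ge i$.
Then $t_i$ is a hit. So the hits form a deletion set.

Given a deletion set, let $b(t)$ be the length of the longest initial segment
of $u$ that occurs among the kept letters in positions $\le t$. This is a
labelling. Suppose that a kept position $t$ were a hit. An occurrence of
$u_0\cdots u_{b(t)-1}$ cannot end at $t$, because $u$ alternates. It could
therefore be prolonged by $t$, contrary to the definition of $b(t)$.
\end{proof}

\begin{lem}\label{lem:alt}
Every deletion set $D$ of an alternating word $A$ satisfies $|D|\ge N_u(A)$.
Equality holds if $D$ is minimal under inclusion.
\end{lem}

\begin{proof}
Call $s$ a \emph{start} if $A_s\cdots A_{s+k}=u$. There are $N_u(A)$ starts.
Choose a labelling $b$ whose hits lie in $D$. For a start $s$, the fixed point
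in the preceding proof is a hit $t=s+i$ with $b(t)=i$. So every start has the
form $t-b(t)$ with $t\in D$, and $|D|\ge N_u(A)$.

Now let $D$ be minimal. For each $t\in D$ there is an occurrence of $u$ that
consists of kept letters and of $A_t$, in the role of $u_{i(t)}$, say. Then $t$
has at least $i(t)$ positions to its left and $k-i(t)$ to its right. As $A$
alternates, $t-i(t)$ is a start. It suffices to show that these starts are
distinct.

Suppose that $t<t'$ and $t-i=t'-i'$, where $i=i(t)$ and $i'=i(t')$. The kept
letters to the left of $t'$ contain $u_0\cdots u_{i'-1}$. At most
$t'-t-1=i'-i-1$ letters of this occurrence lie to the right of $t$. So the kept
letters to the left of $t$ contain $u_0\cdots u_i$. Those to the right of $t$
contain $u_{i+1}\cdots u_k$. Hence the kept letters contain $u$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
(1) Write $A=\alt{|w|+|w'|,e}$ as a shuffle of $w$ and $-w'$. Take a labelling
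of $w$ with $d_u(w)$ hits, and extend it to a labelling of $A$. This also
labels $w'$. A letter of $-w'$ is a hit in $A$ exactly when the corresponding
letter of $w'$ is not a hit. So $A$ has at most $d_u(w)+|w'|-d_u(w')$ hits. On
the other hand, by Lemmas \ref{lem:label} and \ref{lem:alt}, the number of hits
is at least
\[
N_u(A)\ge\nu_u(|w|+|w'|,e)=\nu_u(|w|-|w'|,e)+|w'|.
\]

(2) Identify the positions of $r(w)$ with the runs of $w$, and let $\lambda_t$
be the length of the $t$-th run. An occurrence of $u$ uses at most one letter
from each run. Hence a subword of $w$ avoids $u$ if and only if the runs that
it misses entirely form a deletion set of $r(w)$.

Take a longest subword of $\partial w$ that avoids $u$, and regard it as a
subword of $w$. Among the runs that it misses, choose a minimal deletion set
$D$ of $r(w)$. Then $\sum_{t\in D}(\lambda_t-1)\le d_u(\partial w)$, and
$|D|=N_u(r(w))$ by Lemma \ref{lem:alt}. Deleting the runs in $D$ from $w$
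leaves a word that avoids $u$. Therefore
\[
d_u(w)\le\sum_{t\in D}\lambda_t\le d_u(\partial w)+N_u(r(w)).\qedhere
\]
\end{proof}

\end{document}
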